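# Projective planes maximize the determinant of sparse 0–1 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every integer $k$, an $n\times n$ zero-one matrix with at most $kn$ ones has determinant at most
$$\big(k(k-1)^{k(k-1)/2}\big)^{n/(k^2-k+1)}$$
in absolute value. Equality holds exactly for direct sums of projective planes of order $k-1$. The case $k=3$ is the Fano plane conjecture of Bruhn and Rautenbach. The bound extends to fractional densities, and its exponential rate is optimal for a given $k$ if and only if a plane of order $k-1$ exists. We also prove the conjecture of Araujo, Balogh and Wang that a $C_4$-free zero-one matrix with at most $3n$ ones has permanent at most $24^{n/7}$.

## 1. Introduction

Let $A$ be an $n\times n$ zero-one matrix with at most $kn$ ones. Hadamard's inequality gives $|\det A|\le k^{n/2}$. Ryser's refinement [6] is sharp for symmetric designs, but for fixed $k$ it has the same exponential rate. The best previous results on the true rate are the following.

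* **$k=2$.** After work of Bruhn and Rautenbach [3] and Shitov [9], Araujo, Balogh and Wang [1] proved the sharp bound $2^{n/3}$.
* **$k=3$.** Bruhn and Rautenbach conjectured the bound $24^{n/7}\approx1.5746^n$, which is attained by copies of the Fano plane. The best bound was $2^{2n/3}\approx 1.5874^n$ [1].
* **General $k$.** Scheinerman [7] obtained an exponential improvement on Hadamard's bound. When all row sums equal $k$, Semonsen [8] reached the rate $\sqrt k-t/(2\sqrt k)+O(k^{-3/2})$ with $t\approx0.178$. Projective planes give $t=1$, and he suggested that they may be optimal.

We prove that they are. Call a zero-one matrix $B$ of order $r^2-r+1$ an *$r$-plane* if $BB^T=(r-1)I+\mathbf 1\mathbf 1^T$. For $r\ge3$ these are the incidence matrices of projective planes of order $r-1$. The $2$-plane is the incidence matrix of a triangle, and the $1$-plane is $(1)$. Put
$$\phi(1)=1,\qquad \phi(r)=\big(r(r-1)^{r(r-1)/2}\big)^{1/(r^2-r+1)}\quad(r\ge2),$$
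so that $|\det B|=\phi(r)^{r^2-r+1}$. Direct sums are understood up to permutations of rows and of columns.

**Theorem 1.** *Let $A\in\{0,1\}^{n\times n}$ have $e$ ones. For every integer $k\ge1$,*
$$|\det A|\le \phi(k)^{(k+1)n-e}\,\phi(k+1)^{e-kn},$$
*with equality if and only if $A$ is a direct sum of $k$-planes and $(k+1)$-planes. In particular, if $e\le kn$ then $|\det A|\le\phi(k)^n$, with equality if and only if $A$ is a direct sum of $k$-planes.*

This gives a sharp bound at every rational density $e/n$ in $[1,6]\cup[8,10]$, and at density $q+1$ for every prime power $q$. Previously a sharp bound independent of the order was known only for densities up to $2$.

The method also gives determinantal analogues of the Brégman–Minc inequality, and it identifies exactly when the rate $\phi(k)$ is optimal.

**Theorem 2.** *Let $A\in\{0,1\}^{n\times n}$ have row sums $r_i$ and column sums $c_j$.*

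*(a) If all $r_i,c_j\ge3$, then $(\det A)^2\le\prod_i\phi(r_i)\prod_j\phi(c_j)$.*

*(b) If all $r_i\ge16$, then $|\det A|\le\prod_i\phi(r_i)$.*

*(c) If no $k$-plane exists, there is $\varepsilon_k>0$ such that $|\det A|\le(\phi(k)-\varepsilon_k)^n$ whenever $A$ has at most $kn$ ones.*

Finally, we settle the permanent conjecture [1, Conjecture 2]. Here too the best bound was $2^{2n/3}$ [1]; see [5] for bounds in terms of degrees. A matrix is *$C_4$-free* if it has no $2\times2$ all-ones submatrix.

**Theorem 3.** *If $A\in\{0,1\}^{n\times n}$ is $C_4$-free and has $e$ ones, then*
$$\operatorname{per}A\le 2^{(3n-e)/3}\,24^{(e-2n)/7},$$
*with equality if and only if $A$ is a direct sum of $2$-planes and $3$-planes. In particular, $\operatorname{per}A\le24^{n/7}$ if $e\le3n$.*

The corresponding permanent conjecture for $k\ge4$ [1, Conjecture 3] is not settled here.

**Method.** Van Dam, Haemers and Koolen [4] showed that projective planes maximize the energy per vertex of *regular* graphs. We borrow from that line of work (see also [2]) the idea of bounding a spectral sum by low moments. The difficulty here is irregularity. We scale $A$ to a doubly stochastic matrix and use a different quadratic majorant of the logarithm at each row. The error caused by unequal degrees is then a covariance, which is paid for by the entropy lost in the scaling. Theorem 3 is proved by a weighted refinement of the branching argument of [1].

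### Conventions

We identify $A$ with its bipartite graph $G$. We write $d_v$ for degrees and $\operatorname{pm}(G)=\operatorname{per}A$. A graph is *elementary* if it is connected, has a perfect matching, and every edge lies in one. An elementary graph other than $K_2$ is $2$-connected.

Deleting the edges that lie in no perfect matching changes neither the determinant nor the permanent. If $G$ has a perfect matching, the components that remain are elementary, and we call them the *blocks* of $A$.

Put $\Phi=2\log\phi$, and let $\ell_k$ be the affine function that agrees with $\Phi$ at $k$ and $k+1$. The inequality of Theorem 1 reads
$$4\log|\det A|\le\sum_{v\in V(G)}\ell_k(d_v).\tag{1}$$
By Lemma 4 below, $\ell_k$ is strictly increasing, and $\ell_k(1)\ge0$ with equality only for $k=1$. So it suffices to prove (1), with its equality statement, for nonsingular elementary $A$ with $n\ge2$.

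## 2. The basic inequality

For real $r\ge2$ put $p=1/r$, $\theta=p(1-p)$ and
$$\psi(r)=p\,\frac{1/\theta-1+\log\theta}{(1-\theta)^2}.$$
We use the following rounded values, together with $\Phi(1)=0$.

| $r$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $\Phi(r)$ | 0.4621 | 0.9080 | 1.2274 | 1.4736 | 1.6731 |
| $\psi(r)$ | 1.4344 | 1.0998 | 1.0071 | 0.9687 | 0.9498 |

**Lemma 4.** *(i) The sequence $\Phi(1),\Phi(2),\dots$ is strictly increasing and strictly concave.*

*(ii) $\psi(r)<1.1$ for integers $r\ge3$.*

*(iii) For integers $2\le r<s$, the quotient $\dfrac{\psi(r)-\psi(s)}{1/r-1/s}$ is at most $2.01$. It is at most $1.12$ if $r\ge3$, and at most $0$ if $r\ge16$.*

*Proof.* Let $\Lambda=-\log\theta$ and $N=r^2-r+1$, so that $\Phi=\log(r-1)+\Lambda/N$. For $r\ge4$ we have $\Lambda'>0$, $\Lambda''<0$, $(1/N)''<6/N^2$ and $6\Lambda<r^2$. Hence $\Phi''<-(r-1)^{-2}+6\Lambda/N^2<0$. With the table and the fact that $\Phi\to\infty$, this proves (i).

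The function $L=\Lambda/(1-\theta)$ increases with $r$, and $L(6)>2.29$, $L(16)>3$. Direct calculation gives
$$\psi=\frac{(1-p)^{-1}-pL}{1-\theta},\qquad (1-\theta)^2\frac{d\psi}{dp}=3-\frac{p(1-2p)}{(1-p)^2}-(1+p-3p^2)L.$$
For $r\ge 6$ the last expression is at most $3-L$. Thus $\psi<1$ and $d\psi/dp<1$ for $r\ge6$, and $d\psi/dp<0$ for $r\ge16$. The table covers the remaining values and consecutive differences. ∎

Let $A$ be nonsingular and elementary, with $n\ge2$. The Sinkhorn–Knopp theorem [10] says that a nonzero nonnegative square matrix in which every positive entry lies on a positive diagonal can be scaled to be doubly stochastic. So there are $\xi_i,\eta_j>0$ such that $P_{ij}=\xi_iA_{ij}\eta_j$ is doubly stochastic. We regard $P$ as a weighting of the edges of $G$.

Choose integers $\rho_v\ge d_v$, and put
$$p_v=1/\rho_v,\qquad \theta_v=p_v(1-p_v),\qquad \psi_v=\psi(\rho_v).$$
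Let $P_v$ be the list of edge weights at $v$, padded with zeros to length $\rho_v$. Let $\mathbb E_v$ denote the average over the neighbours of $v$ with these weights. Define
$$\Gamma_v=\sum_{t\in P_v}\Big[t\log\frac t{p_v}-t+p_v-\psi_vp_v(t-p_v)^2\Big],\qquad
\operatorname{Cov}_v=\mathbb E_v[\psi p]-\mathbb E_v[\psi]\,\mathbb E_v[p].$$
Finally, let $U_{ij}=\sqrt{p_iP_{ij}}$ and $K=UU^T$, and for each row $i$ put
$$R_i=\tfrac13\|(I-K)(K-\theta_iI)\mathbf e_i\|^2 .$$

**Lemma 5.** *With $i$ ranging over the rows and $j$ over the columns,*
$$2\log|\det A|\le\sum_i\big(\Phi(\rho_i)-\Gamma_i-R_i\big)+\sum_j\operatorname{Cov}_j.\tag{2}$$

*Proof.* Since $P$ is doubly stochastic, $\sum P_{ij}\log P_{ij}=\sum\log\xi_i+\sum\log\eta_j$. Therefore
$$2\log|\det A|=\sum_i\Big((\log K)_{ii}+2\log\rho_i-\sum_jP_{ij}\log\frac{P_{ij}}{p_i}\Big).\tag{3}$$
By Cauchy–Schwarz in each column,
$$w^TKw=\sum_j\Big(\sum_{i\sim j}\sqrt{P_{ij}p_i}\,w_i\Big)^2\le\sum_j\sum_{i\sim j}p_iw_i^2\le\|w\|^2.$$
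So the spectrum of $K$ lies in $(0,1]$.

Fix a row $i$ and abbreviate $p=p_i$, $\theta=\theta_i$. Taylor's formula gives
$$\log s=\log\theta+\frac{s-\theta}\theta-(s-\theta)^2h(s),\qquad h(s)=\int_0^1\frac{(1-t)\,dt}{(\theta+t(s-\theta))^2}.$$
Setting $s=1$ shows $h(1)=\psi_i/p$. On $(0,1]$ we have $h'\le-\frac13$, so $h(s)\ge\psi_i/p+\frac13(1-s)^2$. Apply this to $K$ and use $K_{ii}-\theta=p^2$:
$$(\log K)_{ii}\le\log\theta+\frac{p^2}\theta-\frac{\psi_i}p\Big(p^4+\sum_{a\ne i}K_{ia}^2\Big)-R_i.$$
The entries of $U$ are nonnegative, so $K_{ia}^2\ge p_ip_a\sum_jP_{ij}P_{aj}$. Hence
$$\frac1{p_i}\sum_{a\ne i}K_{ia}^2\ \ge\ \sum_jP_{ij}\,\mathbb E_j[p]-p_i\sum_jP_{ij}^2 .$$
We also have $\sum_jP_{ij}^2=p_i+\sum_{t\in P_i}(t-p_i)^2$, and
$$\log\theta+\frac{p^2}\theta-\psi_i(p^3+p-p^2)=\Big(1-\frac{p^2}{1-\theta}\Big)\log\theta=\Phi(\rho_i)-2\log\rho_i .$$
Combining these,
$$(\log K)_{ii}+2\log\rho_i\le\Phi(\rho_i)+\psi_ip_i\sum_{t\in P_i}(t-p_i)^2+\psi_i\Big(p_i-\sum_jP_{ij}\,\mathbb E_j[p]\Big)-R_i.$$
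The third term on the right sums over $i$ to $\sum_j\operatorname{Cov}_j$. Substituting in (3) gives (2). ∎

Adding (2) to the same inequality for $A^T$ gives
$$4\log|\det A|\le\sum_v\big(\Phi(\rho_v)-\Gamma_v+\operatorname{Cov}_v\big)-\sum_iR_i.\tag{4}$$

We record two estimates. Let $\tau_v$ be the total variation distance between $P_v$ and the uniform distribution. Pinsker's inequality and the bound $\sum_{t\in P_v}(t-p_v)^2\le2\tau_v^2$ give
$$\Gamma_v\ge2(1-\psi_vp_v)\tau_v^2\ge0.\tag{5}$$
Next, suppose $\kappa\ge0$ bounds the quotients in Lemma 4(iii) for the values $\rho_u$ in use. Since $\operatorname{Cov}_v=\frac12\sum_{u,w}P_{uv}P_{wv}(\psi_u-\psi_w)(p_u-p_w)$, we have
$$\operatorname{Cov}_v\le\kappa\operatorname{Var}_v(p)\le\kappa\sum_uP_{uv}(p_u-t)^2\quad\text{for every real }t.\tag{6}$$

**Proof of Theorem 2(b).** Assume $A$ is nonsingular. Apply (2) to each block of order at least $2$, with $\rho_i$ equal to the original row sum $r_i$. Then $\Gamma_i\ge0$ by (5), and $\operatorname{Cov}_j\le0$ by (6) with $\kappa=0$. ∎

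## 3. Density at least three

Define $\gamma(t,p)=t\log(t/p)-t+p-1.1\,p(t-p)^2$. The standard inequality $s\log s-s+1\ge\frac{3(s-1)^2}{2s+4}$ shows that, for $0\le t\le1$ and $0<p\le\frac13$,
$$\gamma(t,p)\ge b(t,p)(t-p)^2,\qquad\text{where}\quad b(t,p)=\frac3{2t+4p}-1.1p\ \ge\ \frac8{15}.\tag{7}$$

**Lemma 6.** *Let $p,p'\in\{\frac13,\frac14,\dots\}$ and $t\in[0,1]$. Then*
$$E(t,p,p'):=\gamma(t,p)+\gamma(t,p')-2.24\,t(p-p')^2\ge0,$$
*with equality only if $t=p=p'$. Moreover, $E\ge\frac{8m}{15}(t-\frac13)_+^2$ if $m$ of the two numbers $p,p'$ equal $\frac13$.*

*Proof.* For $p=p'$ this follows from (7). Let $p'<p$, so that $p'\le\frac14$, and write $t=p'+\sigma(p-p')$.

Suppose $t\le p$. Then $b(t,p)\ge\frac{17}{15}$ and $b(t,p')\ge\frac{61}{40}$, so it suffices to show
$$\tfrac{17}{15}(1-\sigma)^2+\tfrac{61}{40}\sigma^2>2.24\,t.$$
This is clear for $\sigma<0$. For $0\le\sigma\le1$ we have $t\le\frac14+\frac\sigma{12}$, so the difference of the two sides is at least $\frac{319}{120}\sigma^2-\frac{184}{75}\sigma+\frac{43}{75}$. This quadratic has negative discriminant.

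Suppose $t>p$. We show $b(t,p')\sigma^2>2.24t$, which gives $E>\gamma(t,p)$ and hence both claims. If $t\le\frac12$, then $b(t,p')>1.2$ and $\sigma>1$. If $t>\frac12$, then $\sigma\ge3t$, so $b(t,p')\sigma^2\ge4.8t^2>2.4t$. ∎

Let $\Phi^*$ agree with $\Phi$, except that $\Phi^*(2)=\Phi(3)-0.32$. This function is increasing. It is strictly concave on $\{2,3,\dots\}$, because $\Phi(4)-\Phi(3)<0.32$.

**Proposition 7.** *If $A$ is nonsingular and elementary with $n\ge2$, then*
$$4\log|\det A|\le\sum_v\Phi^*(d_v).$$
*If equality holds, then $A$ is an $r$-plane for some $r\ge3$.*

*Proof.* Take $\rho_v=\max(d_v,3)$, and let $n_2$ be the number of vertices of degree $2$. Each of these has one padding zero. By (4), Lemma 4(ii), and (6) with $\kappa=1.12$ and $t=p_v$,
$$4\log|\det A|\le\sum_v\Phi(\rho_v)-n_2\,\gamma(0,\tfrac13)-\sum_{uv\in E(G)}E(P_{uv},p_u,p_v)-\sum_iR_i.\tag{8}$$
The two weights at a vertex of degree $2$ sum to $1$. By Lemma 6 and convexity, the edges at such vertices contribute at least $\frac8{15}\cdot\frac2{36}\,n_2$ to the edge sum. Since $\gamma(0,\frac13)+\frac8{15}\cdot\frac2{36}=\frac{29}{90}>0.32$, the inequality follows.

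If equality holds, then $n_2=0$, every edge has $P_{uv}=p_u=p_v$, and every $R_i$ vanishes. So $G$ is $r$-regular for some $r\ge3$, and $K=AA^T/r^2$. The vector $w=(AA^T-(r-1)I)\mathbf e_i$ then satisfies $AA^Tw=r^2w$ and $w_i=1$. As $G$ is connected, the Perron–Frobenius theorem gives $w=\mathbf 1$. Thus $AA^T=(r-1)I+\mathbf 1\mathbf 1^T$, and comparing row sums gives $n=r^2-r+1$. ∎

**Proof of Theorem 1 for $k\ge3$.** For integers $d\ge2$ we have $\Phi^*(d)\le\ell_k(d)$, with equality only for $d\in\{k,k+1\}$. Apply Proposition 7. ∎

**Proof of Theorem 2(a).** Apply Proposition 7 to the blocks of order at least $2$, and use that $\Phi^*$ is nonnegative and increasing. ∎

**Proof of Theorem 2(c).** Here $k\ge7$. Put $\ell=(\ell_{k-1}+\ell_k)/2$. There is $\eta>0$ such that $\ell(d)-\Phi^*(d)\ge\eta d$ for all positive integers $d\ne k$. By Theorem 1, every nonsingular elementary $A$ satisfies
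$$\Delta(A):=\sum_v\ell(d_v)-4\log|\det A|>0.$$
It suffices to show that $\Delta(A)/n$ is bounded away from $0$, since we can then sum over blocks.

Suppose $\Delta(A)=o(n)$ along a sequence. There are finitely many matrices of each order, so $n\to\infty$. By (7), (8) and the proof of Proposition 7, each of the sums
$$\sum_{d_v\ne k}d_v,\qquad\sum_{uv\in E(G),\ d_u=d_v=k}(P_{uv}-1/k)^2,\qquad\sum_iR_i$$
is $o(n)$. The first shows that only $o(n)$ vertices lie within distance $4$ of a vertex of degree different from $k$. The balls of radius $4$ around the other vertices have bounded size and bounded overlap. By averaging, there is a row $i$ with $R_i=o(1)$ whose ball has all degrees equal to $k$ and all weights $1/k+o(1)$.

Put $w=(AA^T-(k-1)I)\mathbf e_i$. The integer vector $(k^2I-AA^T)w$ has norm $o(1)$, so eventually it vanishes. Then $w$ is a nonzero nonnegative eigenvector of the irreducible matrix $AA^T$, so all its entries are positive. But $w$ has at most $k^2-k+1$ nonzero entries, contradicting $n\to\infty$. ∎

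## 4. Density below three

Put $\alpha=2^{1/3}$, $x=24^{1/7}/\alpha\approx1.249769$ and $a_j=1/(\alpha x^j)$. Numerically,
$$x^{-1}\approx0.80015,\quad a_2\approx0.50816,\quad a_3\approx0.40660,\quad a_4\approx0.32534,\quad a_5\approx0.26032,\quad a_6\approx0.20829.$$
For a bipartite graph with $2n$ vertices and $e$ edges let $T(G)=\alpha^nx^{e-2n}$. This is the bound in Theorem 3, and in Theorem 1 for $k=2$.

### Threads

Let $G$ be bipartite, $2$-connected and not a cycle. Each vertex of degree $2$ lies on a *thread*: a path whose ends $u\ne v$ have degree at least $3$ and whose interior $S$ consists of vertices of degree $2$. Write
$$G_0=G-S,\qquad G_u=G_0-u,\qquad G_v=G_0-v,\qquad G_{uv}=G_0-u-v.$$
Let $q\ge3$ be the number of edges of $G_0$ that meet $\{u,v\}$. By $2$-connectivity, $G_0$, $G_u$ and $G_v$ are connected. Every component of $G_{uv}$ is joined to both $u$ and $v$, so $G_{uv}$ has at most $q/2$ components.

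There are two ways to match the vertices of $S$. Hence
$$\operatorname{pm}(G)=\begin{cases}\operatorname{pm}(G_u)+\operatorname{pm}(G_v)&\text{if }|S|\text{ is odd},\\ \operatorname{pm}(G_0)+\operatorname{pm}(G_{uv})&\text{if }|S|\text{ is even}.\end{cases}\tag{9}$$
Dividing by $T(G)$, the function $F=\operatorname{pm}/T$ satisfies
$$F(G)=\begin{cases}\alpha^{1-h}\big(a_{d_u-1}F(G_u)+a_{d_v-1}F(G_v)\big)&\text{if }|S|=2h-1,\\ \alpha^{-h}\big(x^{-1}F(G_0)+a_{q-1}F(G_{uv})\big)&\text{if }|S|=2h.\end{cases}\tag{10}$$
The same formulas hold for $|\det|/T$ with "$\le$" in place of "$=$". Following [1], a vertex is of *Type I* if it has degree $2$ and both its neighbours have degree $3$.

**Proof of Theorem 1 for $k=2$.** We use induction on $e$, and may assume that $A$ is nonsingular and elementary with $n\ge2$. If $G$ is a cycle, then $n\ge3$ and $|\det A|\le2\le T(G)$, with equality only for the $2$-plane.

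Suppose $G$ is not a cycle and some vertex of degree $2$ is not of Type I. Consider its thread. If $|S|=2$ and $q=3$, then $u\sim v$, and the support of the row in $S$ is contained in that of another row. Subtracting the first row from the second removes two ones. In all other cases the coefficients in (10) sum to at most
$$\max\{2a_2/\alpha,\ a_2+a_3,\ (x^{-1}+a_2)/\alpha^2,\ (x^{-1}+a_3)/\alpha\}<0.96.$$
Either way, induction gives strict inequality.

So assume that all $n_2$ vertices of degree $2$ are of Type I. Use (4) with $\rho_v=d_v$. By (6),
$$\sum_v\operatorname{Cov}_v\le2.01\sum_u(1/d_u-1/3)^2.$$
At most $2n_2$ vertices are adjacent to a vertex of degree $2$, and they all have degree $3$. Their values $\tau_v$ sum to at least
$$\sum_{u:\,d_u=2}\ \sum_{v\sim u}(P_{uv}-\tfrac13)=n_2/3.$$
By (5) and Cauchy–Schwarz, $\sum_v\Gamma_v\ge\frac{19}{15}\cdot\frac{n_2}{18}$. Also, concavity and the table give $\ell_2(d)-\Phi(d)\ge0.12(d-3)$ for $d\ge4$. Hence
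$$\sum_v\ell_2(d_v)-4\log|\det A|\ \ge\ \Big(\frac{19}{270}-\frac{2.01}{36}\Big)n_2+\sum_{d_v\ge4}(d_v-3)\Big(0.12-\frac{2.01(d_v-3)}{9d_v^2}\Big).$$
All the brackets are positive, so (1) holds. Equality forces $G$ to be cubic, and then $A$ is a $3$-plane by Proposition 7. ∎

The case $k=1$ follows, since $\ell_2(d)\le\ell_1(d)$ for $d\ge2$, with equality only at $d=2$. This completes the proof of Theorem 1.

## 5. Permanents of cubic graphs

From now on all graphs are bipartite and $C_4$-free.

One configuration will occur twice. Suppose $G$ is elementary and has a thread with $|S|=2$ and $d_u=d_v=3$, such that $G_{uv}$ has two components $B_1,B_2$. Each $B_i$ has a perfect matching, because the end edges of the thread lie in one. Each is attached by exactly two edges, $uu_i$ and $vv_i$. With $B_i'=B_i-u_i-v_i$, parity gives
$$\operatorname{pm}(G)=\operatorname{pm}(B_1)\operatorname{pm}(B_2)+\operatorname{pm}(B_1')\operatorname{pm}(B_2)+\operatorname{pm}(B_1)\operatorname{pm}(B_2').\tag{11}$$

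Let $\beta(G)$ be the dimension of the cycle space of $G$. Put $X=1.33$, $Y=1.146$ and $g=XY$.

**Lemma 8.** *If $G$ has maximum degree at most $3$ and no cubic component, then*
$$\operatorname{pm}(G)\le W(G):=X^{\beta(G)}Y^{|V(G)|/2}.$$

*Proof.* The function $W$ is multiplicative over components and does not increase when an edge is deleted. By induction on the number of edges, we may therefore assume that $G$ is elementary. The claim holds for $K_2$, and it holds for cycles since $XY^3>2$. Otherwise take a thread and apply (9).

If $|S|$ is odd, then $\beta$ drops by $2$ in both $G_u$ and $G_v$, and $2/(X^2Y)<1$.

If $|S|$ is even, then $\beta$ drops by $1$ in $G_0$ and by at least $2$ in $G_{uv}$. For $|S|\ge4$ we are done, since $1/(XY^2)+1/(X^2Y^3)<0.95$. For $|S|=2$ we have $u\not\sim v$. If $G_{uv}$ is connected, then $\beta$ drops by $3$ there, and $1/g+1/(X^3Y^2)<0.99$.

The remaining case is (11), where $W(G)=g^2W(B_1)W(B_2)$. If $u_i$ is a leaf of $B_i$, then by induction
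$$\operatorname{pm}(B_i)\le W(B_i)/Y,\qquad \operatorname{pm}(B_i')\le W(B_i)/Y.$$
Otherwise $u_i$ lies on a cycle of $B_i$, since it is not a cut vertex of $G$. Then
$$\operatorname{pm}(B_i)\le W(B_i),\qquad \operatorname{pm}(B_i')\le W(B_i)/g.$$
We conclude by noting that $3/Y^2$, $(2+1/g)/Y$ and $1+2/g$ are all less than $2.32<g^2$. ∎

**Proposition 9.** *A connected cubic graph $G$ on $2n$ vertices has $\operatorname{pm}(G)\le24^{n/7}$, with equality exactly for the $3$-plane.*

*Proof.* Subdividing an edge twice does not change $\operatorname{pm}(G)$. So Lemma 8 gives $\operatorname{pm}(G)\le g^{n+1}$. This is less than $24^{n/7}$ for $n\ge13$, because $g^{14}<365.5<24^{13/7}$.

Counting pairs of rows shows $n\ge7$, with equality only for the $3$-plane. So let $7\le n\le12$.

Fix a column, and let $D_1,D_2,D_3$ be the pairs of other columns in its three rows. These pairs are disjoint. The three rows can be matched in $12$ ways that cover the fixed column. Each way uses one column from each of two of the $D_i$. It leaves a graph $H$ with $n-3$ columns, of which four have degree $2$ and the rest have degree $3$.

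If $H$ has a perfect matching, then it is connected. Indeed, consider a component with $m$ rows and $m$ columns, of which $\delta$ columns have degree $2$. Then $1\le\delta\le m$ and $3m-2\delta\le\binom m2$. So $m\ge7,6,3$ for $\delta=1,2,3$ respectively. Two or more components would therefore need at least $10$ columns.

Thus $\beta(H)=n-6$, and Lemma 8 gives $\operatorname{pm}(H)\le\lfloor Y^3g^{n-6}\rfloor$.

| $n$ | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|
| $\lfloor Y^3g^{n-6}\rfloor$ | 2 | 3 | 5 | 8 | 12 | 18 |
| bound on $\operatorname{pm}(G)$ | 24 | 36 | 60 | 96 | 144 | 216 |
| $24^{n/7}$ | 24 | 37.8 | 59.5 | 93.7 | 147.5 | 232.3 |

The $3$-plane attains $24$, since its determinant is $\pm24$. For $n=9,10$ it suffices to improve the bound by one for four of the twelve graphs $H$.

Call $D_i,D_j$ *linked* if each column of $D_i$ shares a row with each column of $D_j$. Apart from the three initial rows, linked pairs meet the same four rows. If two of the three pairs $\{D_i,D_j\}$ were linked, we would have $n=7$. So at least two are unlinked. Each unlinked pair contains two columns with no common row. Keeping either one and deleting the other gives a graph $H$ in which the kept column is of Type I. So four of the graphs $H$ have a Type I column.

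Take such an $H$ with a perfect matching. Let $s$ be the Type I column and $r,r'$ its neighbours. If $H$ has a leaf, delete it and its neighbour to get $\operatorname{pm}(H)\le\lfloor Y^2g^{n-6}\rfloor$. This is $4$ for $n=9$ and $7$ for $n=10$, as required.

Otherwise, $\operatorname{pm}(H)=\operatorname{pm}(H-s-r)+\operatorname{pm}(H-s-r')$. Each of these two graphs has $n-4$ rows, all of degree at least $2$, and $3n-17$ edges. If it has a perfect matching, every component has at least three rows, and a component with three rows has six edges. So it is connected, with $\beta=n-8$.

Symmetric differences with a fixed perfect matching show that $\operatorname{pm}\le2^\beta$. For $n=9$ this gives $\operatorname{pm}(H)\le4$.

For $n=10$, suppose $\operatorname{pm}(H-s-r)=4$. Then all cycles of $H-s-r$ alternate with respect to one perfect matching, so it has no theta subgraph. It therefore consists of two disjoint hexagons $Q_1,Q_2$ joined by an edge, say with $r'\in Q_1$. By $C_4$-freeness, $r$ has exactly one neighbour in each hexagon. Now $H-s-r'$ contains $Q_2$, but its other six vertices do not span a hexagon. So $\operatorname{pm}(H-s-r')\le3$. Hence $\operatorname{pm}(H)\le7$. ∎

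## 6. Proof of Theorem 3

Recall that $F=\operatorname{pm}/T$. This function is multiplicative over components. The perfect matchings containing an edge $uv$ contribute $a_{d_u+d_v-3}F(G-u-v)$ to $F(G)$.

Call a vertex *low* if its degree is at most $2$. Put
$$z=\alpha/x\approx1.008123,\qquad y=z^2/\alpha\approx0.806648,\qquad f(G)=z^{\#\{\text{low vertices}\}}F(G).$$
Note that $a_2=z^2/2$.

Let $\Theta$ consist of three internally disjoint paths of length $3$ with common ends. As in [1], the graphs $K_2$, $C_6$ and $\Theta$ are *exceptional*. Their values of $F$ are $z^{-1},1,z^{-6}$, and their values of $f$ are $z,z^6,1$. They have diameter at most $3$, so $C_4$-freeness gives:

$(*)$ *A vertex outside an exceptional subgraph has at most one neighbour in it.*

Theorem 3 follows by applying the next proposition to each non-exceptional component. Put $c=0.895$ and $c'=0.88$.

**Proposition 10.** *Let $G$ be connected and not exceptional.*

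*(a) $f(G)\le1$, with equality only for the $3$-plane.*

*(b) If $G$ has a low vertex, then $f(G)\le c$.*

*(c) If $G$ has a low vertex that is not of Type I, then $f(G)\le c'$.*

*Proof.* We use induction on the number of edges, and assume that $G$ has a perfect matching. By induction, $F\le1$ on all proper subgraphs.

For a subgraph $H$, define $f'(H)$ like $f(H)$, but count only those vertices of $H$ that are low in $G$. Then $f'(H)\le f(H)$. A hexagon in $G$ has at least one vertex that is not low, and at least two if $G$ is $2$-connected. So every connected proper subgraph $H$ has $f'(H)\le z^5$, and $f'(H)\le z^4$ if $G$ is $2$-connected.

If $G$ is not elementary, delete an edge that lies in no perfect matching. At most two components remain, so $f(G)\le z^{10}/x<0.87$. If $G=C_{2n}$, then $n\ge4$ and $f(G)=2y^n<0.85$.

So assume that $G$ is elementary and not a cycle. If it has a low vertex, choose one that is not of Type I if possible, and take its thread. Formula (10) becomes
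$$f(G)=\begin{cases}zy^{h-1}\big(a_{d_u-1}f'(G_u)+a_{d_v-1}f'(G_v)\big)&\text{if }|S|=2h-1,\\ y^h\big(x^{-1}f'(G_0)+a_{q-1}f'(G_{uv})\big)&\text{if }|S|=2h.\end{cases}$$

**Case 1: $|S|$ is odd.** By $(*)$, neither $G_u$ nor $G_v$ is exceptional.

* If $h\ge2$, then $f(G)\le2zya_2<0.83$.
* If $h=1$ and $d_u,d_v\ge4$, then $f(G)\le2za_3<0.83$.
* If $h=1$ and $d_u=3<d_v$, then $u$ becomes low in $G_v$. So $f(G)\le za_2+a_3c<0.877$.

There remains the case of a Type I vertex, where we must prove (b). Let $s_u\le2$ count the neighbours of $u$ outside $S$ whose degree is not $3$, and define $s_v$ likewise. Exactly $3-s_u$ vertices become low in $G_u$, so
$$f(G)=\tfrac12\big(z^{s_u}f(G_u)+z^{s_v}f(G_v)\big).$$
Both $f(G_u)$ and $f(G_v)$ are at most $c$. The neighbours of $u$ in $G_v$ keep their degrees, by $C_4$-freeness. So if $s_u>0$, then $u$ is low and not of Type I in $G_v$, and $f(G_v)\le c'$. The same holds with $u$ and $v$ exchanged. Hence
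$$f(G)\le\max\{c,\ \tfrac12(z^2c+c'),\ z^2c'\}=c.$$

**Case 2: $|S|$ is even.** We have $f'(G_{uv})\le z^{4\lfloor q/2\rfloor}$, and $a_{q-1}z^{4\lfloor q/2\rfloor}$ decreases with $q$. If $h\ge2$, this gives
$$f(G)\le y^2z^4(x^{-1}+a_2)<0.8794.$$

Let $h=1$. Then $u\not\sim v$ and $q=d_u+d_v-2\ge4$. Clearly $G_0\ne K_2$, and $G_0=C_6$ would force $G=\Theta$. If $G_0=\Theta$, then $G_{uv}$ has at most five edges and is a forest. In that case $\operatorname{pm}(G)\le4$ and $f(G)\le4z^8/(\alpha^5x^2)<0.87$. So assume that $G_0$ is not exceptional.

* If $q\ge6$, then $f(G)\le y(x^{-1}+a_5z^{12})<0.877$.
* If $q=5$, then $G_0$ has a low vertex, and $f(G)\le y(c/x+a_4z^8)<0.86$.

Now let $q=4$. Both $u$ and $v$ become low in $G_0$, so $f'(G_0)\le c/z^2$. If $G_{uv}$ has a non-exceptional component with a low vertex, then
$$f(G)\le yc\,(x^{-1}z^{-2}+a_3z^4)<0.872.$$
So assume that each component of $G_{uv}$ is exceptional or has minimum degree at least $3$.

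Suppose $G_{uv}$ is connected. By $(*)$ it has minimum degree at least $3$. So the only low vertices of $G$ are those of $S$, and both neighbours of $u$ in $G_0$ have degree at least $4$. Expanding at $u$ gives $F(G_0)\le2a_3$. Hence $f(G)\le ya_3(2/x+1)<0.86$.

Otherwise (11) applies, and
$$f(G)=ya_3(b_1b_2+b_1'b_2+b_1b_2'),\qquad b_i=f'(B_i),\quad b_i'=b_i\frac{\operatorname{pm}(B_i')}{\operatorname{pm}(B_i)}.$$
We have the following upper bounds.

| $B_i$ | $b_i$ | $b_i'$ |
|---|---|---|
| minimum degree $\ge3$ | $1$ | $a_3$ |
| $C_6$ | $z^4$ | $z^4/2$ |
| $\Theta$, with $\operatorname{pm}(B_i')\le1$ | $1$ | $1/3$ |
| $\Theta$, with $B_i'=C_6$ | $z^{-2}$ | $2z^{-2}/3$ |
| $K_2$ | $z$ | $z$ |

In the fourth row, $u_i$ and $v_i$ have degree $2$ in $B_i$ and degree $3$ in $G$. The first four rows satisfy $b_i<1.04$, $b_i'<\frac23$ and $2b_i+b_i'<2.63$. The components are not both $K_2$, since $G\ne\Theta$. Thus $b_1b_2+b_1'b_2+b_1b_2'$ is less than $2.63z$ if one component is $K_2$, and less than $2.5$ if neither is. Hence $f(G)<0.87$.

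**Case 3: $G$ has minimum degree $\delta\ge3$.** Now $f(G)=F(G)$. Proposition 9 covers cubic graphs, so assume that $G$ is not cubic.

Let $\delta=3$. There is an edge $uv$ with $d_v=3$ and $d_u\ge4$. If all neighbours of $v$ have degree at least $4$, then $F(G)\le3a_4<1$. Otherwise $v$ has a neighbour $w$ of degree $3$.

The graph $G-uv$ is connected and has exactly one low vertex, so $F(G-uv)\le c/z$. The component of $G-u-v$ containing $w$ also has a low vertex. It is not exceptional, since by $(*)$ it would then have no leaf and at most two low vertices. So $F(G-u-v)\le c/z$ as well, and
$$F(G)\le x^{-1}F(G-uv)+a_4F(G-u-v)\le(x^{-1}+a_4)\,c/z<0.9993.$$

Let $\delta=4$, and take a vertex $u$ of degree $4$. If some neighbour of $u$ has degree at least $5$, then $F(G)\le3a_5+a_6<1$. Otherwise, the four neighbours of $u$ can be matched in $4\cdot3^3$ ways that cover $u$. By $C_4$-freeness, deleting the eight matched vertices removes at least $16+9$ edges. Thus $F(G)\le108\,\alpha^{-4}x^{-17}<0.97$.

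Finally, if $\delta\ge5$, expanding at a vertex of minimum degree gives $F(G)\le\delta\,a_{2\delta-3}\le5a_7=\frac56$. ∎
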